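\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[The elliptic KZB associator in every depth]{The elliptic KZB associator in every depth and iterated Eichler integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{intthm}{Theorem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\tpi{2\pi\mathrm{i}}
\def\bC{\mathbb C}\def\bZ{\mathbb Z}\def\bQ{\mathbb Q}
\def\bL{\mathbb L}\def\bF{\mathbb F}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cI{\mathcal I}\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cS{\mathcal S}
\def\fA{\mathfrak A}\def\fB{\mathfrak B}\def\fp{\mathfrak p}\def\fu{\mathfrak u}
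\def\sa{\mathsf a}\def\sfb{\mathsf b}\def\st{\mathsf t}
\def\sx{\mathsf x}\def\sy{\mathsf y}
\def\rint{\int_{\tau}^{\vec 1_{\infty}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
We give a closed formula for Enriquez' elliptic KZB associator modulo every step of the elliptic depth filtration. In depth $r$ it is a finite sum, in which multiple zeta values of depth at most $s$ are paired with $(r-s)$-fold iterated integrals of the Weierstrass function. The case $r=1$ is Matthes' formula for the meta-abelian quotient. We show that the derivations attached to any one Eisenstein series generate a free Lie algebra, and that the number of algebraically independent coefficients of depth at most $r$ and degree at most $n$ has order $n^{2r}$. We also prove a conjecture of Dorigoni et al.\ on zeta generators in genus one.
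\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to write down all coefficients of the elliptic KZB associator of Enriquez \cite{En1}, one depth at a time. The model for such a result comes from genus zero.

The Drinfeld associator $\Phi(\sx_0,\sx_1)$ is a power series in two non-commuting variables, and the depth of a word is its number of letters $\sx_1$. Deligne (\cite{De1}, \S 19) found the depth one part $-\sum_{k\geq2}\zeta(k)\ad^{k-1}(\sx_0)(\sx_1)$. In arbitrary depth $s$, the coefficient of $\sx_0^{n_0}\sx_1\cdots\sx_1\sx_0^{n_s}$ in $\Phi$ equals the coefficient of $y_0^{n_0}\cdots y_s^{n_s}$ in
\begin{equation}\label{eqn:Z}
Z_s(y_0,\ldots,y_s)=(-1)^s\sum_{k_1,\ldots,k_s\geq1}\zeta(k_1,\ldots,k_s)\prod_{j=1}^s(y_{j-1}-y_s)^{k_j-1},\qquad Z_0=1,
\end{equation}
by Le and Murakami \cite{LM}. Here $\zeta(k_1,\ldots,k_s)=\sum_{m_1>\cdots>m_s>0}m_1^{-k_1}\cdots m_s^{-k_s}$ is shuffle regularized if $k_1=1$.

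In genus one, let $\fp=\bL(\sa,\sfb)^{\wedge}$ be the fundamental Lie algebra of a once-punctured elliptic curve. The elliptic KZB associator is a pair $(A(\tau),B(\tau))$ of elements of $\exp\fp_{\bC}$, with logarithms $\fA(\tau)$ and $\fB(\tau)$. The elliptic depth filtration $D^{\bullet}\fp$ is the lower central series of $D^1\fp=[\fp,\fp]$. There are two reasons to study the associator along this filtration.
\begin{enumerate}
\item[(i)] Its coefficients are the elliptic multiple zeta values \cite{En2}. The depth of such a value is its number of non-zero indices, and any number of zero indices is allowed.
\item[(ii)] The Galois group of universal mixed elliptic motives acts on $\fp$, and the generator attached to the Eisenstein series $G_{2k}$ acts by a derivation $\varepsilon_{2k}$. Hain and Matsumoto \cite{HM} ask whether this action is faithful. The same derivations govern the dependence of the associator on $\tau$.
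\end{enumerate}
Matthes (\cite{Ma1}, Theorem 5.6) computed $\fA(\tau)$ and $\fB(\tau)$ modulo $D^2\fp$ in terms of Riemann zeta values and Eichler integrals. Zerbini (\cite{Ze}, \S 5.5) treated depth one by another method and left higher depths open. Other work bounds the total number of indices, by two in \cite{Ma2} and by three in \cite{CLZ}, or describes the algebra generated by all coefficients modulo $\tpi$ \cite{LMS}.

Our goal is the analogue of \eqref{eqn:Z}. Let $p_i=(\alpha_i,\beta_i)$, $0\leq i\leq r$, be pairs of commuting variables. For a power series $F$ in $\sa,\sfb$, let $F(p_0,\ldots,p_r)$ be the upper right entry of the matrix obtained from $F$ by the substitution
\begin{equation}\label{eqn:matrices}
\sa\mapsto\diag(\alpha_0,\ldots,\alpha_r),\qquad
\sfb\mapsto\diag(\beta_0,\ldots,\beta_r)+\sum_{i=1}^r\frac{E_{i-1,i}}{\alpha_{i-1}-\alpha_i},
\end{equation}
where the $E_{i,j}$ are the matrix units. The pole-free part of this Laurent series is the generating series of the depth $r$ coefficients of $F$ (Proposition \ref{prop:coeff}). Put
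\[
P(u;z)=\frac1{u^2}+\sum_{k\geq1}\frac{2}{(2k-2)!}G_{2k}(z)u^{2k-2}
=\frac{1}{(\tpi)^2}\,\wp\Big(\frac u{\tpi};z\Big)+2G_2(z),
\]
and
\begin{equation}\label{eqn:omega}
\omega_{i,j}=\tpi\,P\big(\alpha_i-\alpha_j+\tpi(\tau-z)(\beta_i-\beta_j);z\big)\,\dd z,\qquad 0\leq i<j\leq r.
\end{equation}
We also set $\omega_{-1,j}=\omega_{i,r+1}=0$. For $-1\leq i<j\leq r+1$, define the \emph{polygon integral}
\begin{equation}\label{eqn:polygon}
\cI(i,j)=\sum_{(k_1,\ldots,k_n)}\rint\eta_1\cdots\eta_n,\qquad
\eta_m=\omega_{k_m,k_m^+}-\omega_{k_m^-,k_m}.
\end{equation}
The sum runs over all orderings of the $n=j-i-1$ integers strictly between $i$ and $j$, and $k_m^-<k_m<k_m^+$ are the neighbours of $k_m$ in $\{i,\ldots,j\}\setminus\{k_1,\ldots,k_{m-1}\}$. The iterated integrals are regularized at the cusp, and $\cI(i,i+1)=1$.

\begin{intthm}[Theorem \ref{thm:main} below]
Let $F$ be one of $A,B,\fA,\fB$, and let $p_i'=(\alpha_i+\tpi\tau\beta_i,\beta_i)$. For every $r\geq0$,
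\begin{equation}\label{eqn:main}
F(\tau)(p_0,\ldots,p_r)=\sum_{s=0}^r\ \sum_{0\leq i_0<\cdots<i_s\leq r}
F_{\infty}(p'_{i_0},\ldots,p'_{i_s})\prod_{m=0}^{s+1}\cI(i_{m-1},i_m),
\end{equation}
where $i_{-1}=-1$ and $i_{s+1}=r+1$. Here $F_{\infty}(p_0,\ldots,p_s)$ is the finite expression in $Z_0,\ldots,Z_s$ and exponentials given in Theorem \ref{thm:arithmetic}.
\end{intthm}

For $r\leq1$ this is the theorem of Matthes. One consequence of his theorem is that each $\varepsilon_{2k}$ acts non-trivially in depth one (cf.\ also \cite{Ha}, Theorem 15.7). The next result extends this to all depths and shows that the number of integrations in \eqref{eqn:main} is optimal. Let $N(r,n)$ be the transcendence degree over $\bC(\tau)$ of the coefficients of $A(\tau)$ and $B(\tau)$ of depth at most $r$ and degree at most $n+1$.

\begin{intthm}[Theorems \ref{thm:free} and \ref{thm:count} below]\leavevmode
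\begin{enumerate}
\item[\rm(i)] For each $k\geq2$, the derivations $\ad^j(\varepsilon_0)(\varepsilon_{2k})$, $0\leq j\leq2k-2$, are free generators of a Lie algebra. An element of it acts trivially on $\fp/D^{r+1}\fp$ if and only if it is a combination of brackets of length greater than $r$.
\item[\rm(ii)] For fixed $r\geq1$ we have $N(r,n)\asymp n^{2r}$ as $n\to\infty$. Some coefficient of depth $r$ is transcendental over the field of iterated Eichler integrals of Eisenstein series of length less than $r$.
\item[\rm(iii)] With no bound on the depth, $N(\infty,n)\geq(3/2)^n$ for large $n$, while $N(\infty,n)=O\big((\frac{1+\sqrt5}2)^n\big)$.
\end{enumerate}
\end{intthm}

Part (i) proves faithfulness for one Eisenstein series at a time. We do not settle the question of Hain and Matsumoto in full, and we do not find the leading constant in (ii). As a further application of the method, Theorem \ref{thm:zeta} proves the formula for the genus one zeta generators in modular depth two that was conjectured in \cite{DDD}, \S 1.3. Its coefficients are those of the odd period polynomials of Eisenstein series.

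As in \cite{Ma1}, we start from Enriquez' factorization $F(\tau)=g(\tau)(F_{\infty})$ and treat the two factors separately. The difficulty in higher depth is that $g(\tau)$ contains arbitrarily many factors $\varepsilon_0$, and these do not raise the depth. After the substitution \eqref{eqn:matrices}, $\varepsilon_0$ becomes the sum of a linear vector field and an operator that deletes one of the points $p_i$, and every other $\varepsilon_{2k}$ only deletes a point. Along the flow of the vector field, the differential equation in $\tau$ is therefore a finite triangular system.

Several ingredients have a history. The case $\beta_0=\cdots=\beta_r=0$ of our system is Enriquez' differential equation for elliptic multiple zeta values \cite{En2}. Our families of functions are bimoulds in the sense of \'Ecalle \cite{Ec}. The description of the $\varepsilon_{2k}$ by rational functions in one set of variables appears in \cite{Br3,LMS}, and Pollack \cite{Po} studied their brackets modulo $D^3\fp$. The Weierstrass function enters as it does in isomonodromic deformations on a torus \cite{LO}. The combinatorics of \eqref{eqn:polygon} and \eqref{eqn:main} is that of the symbol and the coproduct of iterated integrals in genus zero \cite{Go,GGL}, with $\omega_{i,j}$ in place of logarithmic forms. Proving freeness by reduction modulo a prime follows Deligne \cite{De2} and Brown \cite{Br1}.

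Section \ref{sec:2} contains background. Section \ref{sec:3} develops the substitution \eqref{eqn:matrices}, and Section \ref{sec:4} applies it to Enriquez' theorem. The main formula is proved in Section \ref{sec:5}, and the applications in Section \ref{sec:6}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation and conventions}

We write $\bL(\ldots)$ for a free Lie algebra over $\bQ$, and $\fp$ for the degree completion of $\bL(\sa,\sfb)$. It lies in $\cA=\bC\langle\!\langle\sa,\sfb\rangle\!\rangle$. Derivations are continuous, and those of $\fp$ are extended to $\cA$. Put
\[
\st=[\sa,\sfb],\qquad \st_k=\ad^k(\sa)(\st),\qquad
\sy=\frac{\ad(\sa)}{e^{\ad(\sa)}-1}(\sfb),
\]
and let $I\subset\cA$ be the closed two-sided ideal generated by $\st$. Powers of $I$ and terms of lower central series are taken to be closed.

The divided difference of a power series $h$ is
\[
h[y_0,\ldots,y_n]=\sum_{j=0}^n\frac{h(y_j)}{\prod_{l\neq j}(y_j-y_l)}.
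\]
For $h=y^N$ it is the sum of all monomials of degree $N-n$ in $y_0,\ldots,y_n$. For a series in several variables, $h[\ldots;\ldots;\ldots]$ denotes the divided difference taken in each variable separately.

\subsection{Special derivations}

Tsunogai's derivation $\varepsilon_{2k}$ of $\fp$ \cite{Ts} is determined by $\varepsilon_{2k}(\st)=0$, $\varepsilon_{2k}(\sfb)\in[\fp,\fp]$ and
\[
\varepsilon_0(\sa)=-\sfb,\qquad
\varepsilon_{2k}(\sa)=\frac2{(2k-2)!}\ad^{2k}(\sa)(\sfb)\quad(k\geq1).
\]
It raises the degree by $2k$ and the degree in $\sfb$ by one. The $\varepsilon_{2k}$ generate a Lie algebra $\fu$, in which $\varepsilon_2$ is central. One has $\fu=\bQ\varepsilon_0\oplus\fu^+$, where $\fu^+$ is generated by the $\ad^j(\varepsilon_0)(\varepsilon_{2k})$ with $k\geq1$ and $0\leq j\leq2k-2$ (\cite{LMS}, \S 2.1).

\subsection{Iterated Eichler integrals}

Let $\cO$ be the ring of polynomials in $z$ whose coefficients are holomorphic functions of $q=e^{\tpi z}$ on the unit disc. Setting $z$ and $q$ equal to zero defines a ring homomorphism $\CT\colon\cO\to\bC$. Each element of $\cO$ has a unique primitive in the kernel of $\CT$. For $\eta_1,\ldots,\eta_n\in\cO\,\dd z$ we may therefore define elements $\int_z^{\vec1_\infty}\eta_1\cdots\eta_n$ of $\cO$ by
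\[
\dd\int_z^{\vec1_\infty}\eta_1\cdots\eta_n=-\eta_1\int_z^{\vec1_\infty}\eta_2\cdots\eta_n,\qquad
\CT\int_z^{\vec1_\infty}\eta_1\cdots\eta_n=0\qquad(n\geq1),
\]
the empty integral being $1$. These are the regularized iterated integrals of \cite{Br2}, \S 4. They satisfy the shuffle product formula.

Let $G_0=-1$ and $G_{2k}=-\frac{B_{2k}}{4k}+\sum_{m,n\geq1}n^{2k-1}q^{mn}$ for $k\geq1$, where the $B_{n}$ are the Bernoulli numbers. We write $\cG(2k_1,\ldots,2k_n;\tau)$ for the iterated integral of $G_{2k_1}\dd z,\ldots,G_{2k_n}\dd z$ at $z=\tau$. These functions, for $n\geq0$ and $k_i\geq0$, are linearly independent over $\bC$ (\cite{LMS}, \S 2.4).

Let $\cE_r$ be the field generated over $\bC$ by those of them with at most $r$ non-zero indices. Since $\cG(0;\tau)=\tau$, the shuffle product shows that $\cE_r$ contains every iterated Eichler integral of length at most $r$, that is, every iterated integral of at most $r$ forms $z^jG_{2k}(z)\dd z$.

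\section{The elliptic depth filtration}\label{sec:3}

\subsection{Coordinates in every depth}

The elliptic depth filtration (\cite{HM}, \S 27) is given by $D^0\fp=\fp$, $D^1\fp=[\fp,\fp]$ and $D^{r+1}\fp=[D^1\fp,D^r\fp]$ for $r\geq1$. By Lazard elimination \cite{Re}, we have $\bL(\sa,\sfb)=\bQ\sa\oplus\bL(\sfb,\st_0,\st_1,\ldots)$. Hence the words
\begin{equation}\label{eqn:words}
\sfb^{n_0}\st_{k_1}\sfb^{n_1}\cdots\st_{k_r}\sfb^{n_r}\sa^m
\end{equation}
form a topological basis of $\cA$. We call $r$ the \emph{depth} of the word \eqref{eqn:words}. Coefficients of a series always refer to this basis, and the degree is the total degree in $\sa,\sfb$.

\begin{lem}
The ideal $I^r$ is the closed span of the words of depth at least $r$, and $D^r\fp=\fp\cap I^r$.
\end{lem}

\begin{proof}
The derivation $\ad(\sa)$ sends $\sfb$ to $\st_0$ and $\st_k$ to $\st_{k+1}$. Moving letters $\sa$ to the right therefore never lowers the depth, so the spans in question form a multiplicative filtration. Its first step contains $\st$, so its $r$-th step contains $I^r$. The reverse inclusion is clear.

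Next, $D^1\fp$ is the ideal of $\bL(\sfb,\st_0,\st_1,\ldots)^{\wedge}$ generated by the $\st_k$. As a Lie algebra it is generated by the elements $\ad^l(\sfb)(\st_k)$, which are homogeneous of depth one. Thus $D^r\fp$ consists of the Lie series of depth at least $r$.
\end{proof}

Write $p_i=(\alpha_i,\beta_i)$ and $\xi_i=(U_i,V_i)=p_{i-1}-p_i$. Let $R_r$ be the ring of power series in $\beta_0,\ldots,\beta_r$ over $\bC[\![\alpha_0,\ldots,\alpha_r]\!][(\alpha_i-\alpha_j)^{-1},\,i\neq j]$. The product $\cM=\prod_{r\geq0}R_r$ is an associative algebra under
\[
(FG)(p_0,\ldots,p_r)=\sum_{i=0}^rF(p_0,\ldots,p_i)\,G(p_i,\ldots,p_r).
\]
We call $F(p_0,\ldots,p_r)$ the $r$-th component of $F$.

\begin{dfn}
The \emph{symbol map} is the algebra homomorphism $\cA\to\cM$ with
\[
\sa(p_0)=\alpha_0,\qquad\sfb(p_0)=\beta_0,\qquad\sfb(p_0,p_1)=U_1^{-1},
\]
all other components of $\sa$ and $\sfb$ being zero. We use the same letter for a series and its symbol.
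\end{dfn}

The $r$-th component of a monomial of degree $n$ in $\sa,\sfb$ is $(U_1\cdots U_r)^{-1}$ times a homogeneous polynomial of degree $n-r$, so the map is defined on power series. It agrees with \eqref{eqn:matrices}. For any $F\in\cM$,
\begin{equation}\label{eqn:ada}
[\sa,F](p_0,\ldots,p_r)=(\alpha_0-\alpha_r)F(p_0,\ldots,p_r).
\end{equation}
In particular, the only non-zero component of $\st_k$ is $\st_k(p_0,p_1)=U_1^k$.

\begin{prop}\label{prop:coeff}
Let $F\in\cA$, and expand $F(p_0,\ldots,p_r)$ in $U_1,\ldots,U_r$, $\beta_0,\ldots,\beta_r$ and $\alpha_r$. For $k_1,\ldots,k_r\geq0$, the coefficient of
$U_1^{k_1}\cdots U_r^{k_r}\beta_0^{n_0}\cdots\beta_r^{n_r}\alpha_r^m$
is the coefficient of the word \eqref{eqn:words} in $F$. Moreover, $F\in I^{r+1}$ if and only if its components of index $0,\ldots,r$ vanish.
\end{prop}

\begin{proof}
In the $r$-th component of a word, each of the $r$ steps from $p_{i-1}$ to $p_i$ is made by a letter $\st_k$ or $\sfb$, and every letter $\st_k$ has to make a step. So the component vanishes if the depth exceeds $r$, and it is the stated monomial if the depth equals $r$. If the depth is smaller, it is a sum of Laurent monomials, in each of which some $U_i$ has exponent $-1$. Both assertions follow.
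\end{proof}

\subsection{Action of special derivations in every depth}

Let $\partial$ be the derivation of $\cM$ that acts on $R_r$ as $\sum_i\beta_i\,\partial/\partial\alpha_i$. For $M\in\cM$ with $M(p_0)=0$, put
\begin{multline}\label{eqn:Delta}
(\Delta_MF)(p_0,\ldots,p_r)=[F,M](p_0,\ldots,p_r)\\
+\sum_{0\leq i<j\leq r}[M,\st](p_i,\ldots,p_j)\,F(p_0,\ldots,p_i,p_j,\ldots,p_r).
\end{multline}
If $F$ is a product, the step from $p_i$ to $p_j$ belongs to exactly one of its factors. Hence $\Delta_M$ is a derivation of $\cM$.

\begin{prop}\label{prop:der}
Let $\delta$ be a derivation of $\cA$ with $\delta(\st)=0$, $\delta(\sfb)\in I$ and $\delta(\sa)\equiv c\,\sfb\bmod I$, where $c\in\bC$. Define $M=M_\delta$ by $M(p_0)=0$ and
\[
M(p_0,\ldots,p_r)=\frac{\delta(\sa)(p_0,\ldots,p_r)}{\alpha_0-\alpha_r}\qquad(r\geq1).
\]
Then $\delta(F)=c\,\partial F+\Delta_MF$ for every $F\in\cA$.
\end{prop}

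\begin{proof}
The difference $\theta$ of the two sides is a derivation from $\cA$ to $\cM$. Since $\Delta_M\sa=[\sa,M]$, the choice of $c$ and $M$ gives $\theta(\sa)=0$. Since $\partial\st=0$ and $\Delta_M\st=[\st,M]+[M,\st]=0$, we have $\theta(\st)=0$. It follows that $[\sa,\theta(\sfb)]=0$. By \eqref{eqn:ada}, all components of $\theta(\sfb)$ of positive index vanish. The zeroth one vanishes because $\delta(\sfb)\in I$. Thus $\theta$ is zero on polynomials in $\sa,\sfb$. After a fixed denominator is cleared, each component of $\theta(F)$ is a power series that depends continuously on $F$. Hence $\theta=0$.
\end{proof}

If the only non-zero component of $M$ is $M(p_0,p_1)=f(\xi_1)$, we write $\Delta_f$ for $\Delta_M$. In this case \eqref{eqn:Delta} reads
\begin{equation}\label{eqn:Deltaf}
(\Delta_fF)(p_0,\ldots,p_r)=\sum_{i=0}^r\big(f(\xi_i)-f(\xi_{i+1})\big)F(p_0,\ldots,\widehat{p_i},\ldots,p_r),
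\end{equation}
where $f(\xi_0)$ and $f(\xi_{r+1})$ stand for zero. The values $\varepsilon_{2k}(\sa)$ now give the following.

\begin{cor}\label{cor:eps}
On symbols, $\varepsilon_0=-\partial-\Delta_{U^{-2}}$ and $\varepsilon_{2k}=\frac2{(2k-2)!}\Delta_{U^{2k-2}}$ for $k\geq1$.
\end{cor}

\section{The elliptic KZB associator}\label{sec:4}

The series $A(\tau)$ and $B(\tau)$ are the regularized transports of the elliptic KZB connection \cite{CEE,LR} from $0$ to $1$ and from $0$ to $\tau$. We normalize them as in \cite{Ma1}. All that we need is the following theorem of Enriquez.

\begin{thm}[\cite{En2}, \S 5.2; \cite{Ma1}, Theorem 4.3]\label{thm:Enriquez}
We have $A(\tau)=g(\tau)(A_\infty)$ and $B(\tau)=g(\tau)(B_\infty)$, where $g(\tau)$ is the automorphism
\[
g(\tau)=\sum_{n\geq0}\ \sum_{k_1,\ldots,k_n\geq0}(-\tpi)^n\,\cG(2k_1,\ldots,2k_n;\tau)\,\varepsilon_{2k_1}\cdots\varepsilon_{2k_n}
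\]
of $\cA$, and
\[
A_\infty=e^{\pi\ii\st}\,\Phi(\sy,\st)\,e^{\tpi\sy}\,\Phi(\sy,\st)^{-1},\qquad
B_\infty=\Phi(-\sy-\st,\st)\,e^{\sa}\,\Phi(\sy,\st)^{-1}.
\]
\end{thm}

With $\fA_\infty=\log A_\infty$ and $\fB_\infty=\log B_\infty$, it follows that $\fA(\tau)=g(\tau)(\fA_\infty)$ and $\fB(\tau)=g(\tau)(\fB_\infty)$.

\begin{cor}\label{cor:ode}
Let $F\in\cA$ and $F_z=g(z)(F)$. The coefficients of $F_z$ lie in $\cO$, we have $\CT F_z=F$, and
\begin{multline*}
\Big(\frac{\partial}{\partial z}-\tpi\,\partial\Big)F_z(p_0,\ldots,p_r)\\
=\tpi\sum_{i=0}^r\big(P(U_i;z)-P(U_{i+1};z)\big)F_z(p_0,\ldots,\widehat{p_i},\ldots,p_r),
\end{multline*}
where $P(U_0;z)$ and $P(U_{r+1};z)$ stand for zero.
\end{cor}

\begin{proof}
Only finitely many terms of $g(z)$ contribute in a given degree, which gives the first two claims. By the definition of the iterated integrals, $\partial F_z/\partial z=\tpi\sum_{k\geq0}G_{2k}(z)\varepsilon_{2k}(F_z)$. Now insert Corollary \ref{cor:eps} and \eqref{eqn:Deltaf}, and use $G_0=-1$.
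\end{proof}

\section{The elliptic KZB associator in every depth}\label{sec:5}

We compute the symbols of the limits $F_\infty$ in Section \ref{ssec:5.1} and the action of $g(\tau)$ on symbols in Section \ref{ssec:5.2}. Section \ref{ssec:5.3} combines them.

\subsection{The arithmetic piece: multiple zeta values}\label{ssec:5.1}

Put $c_i=1/(e^{U_i}-1)$. With $Z_s$ as in \eqref{eqn:Z}, define elements $\varphi,\varphi^*,E$ of $\cM$ by
\begin{multline*}
\varphi(p_0,\ldots,p_r)=\sum_{s=0}^r\ \sum_{1\leq n_1<\cdots<n_s\leq r}\
\prod_{\substack{1\leq i\leq r\\ i\neq n_1,\ldots,n_s}}c_i\\
\times Z_s[\beta_0,\ldots,\beta_{n_1-1};\beta_{n_1},\ldots,\beta_{n_2-1};\ldots;\beta_{n_s},\ldots,\beta_r]
\end{multline*}
and
\begin{align*}
\varphi^*(p_0,\ldots,p_r)&=(-1)^r\varphi(-p_r,\ldots,-p_0),\\
E(p_0,\ldots,p_r)&=c_1\cdots c_r\sum_{j=0}^r\frac{e^{\tpi\beta_j}}{\prod_{l\neq j}(\beta_j-\beta_l)}.
\end{align*}

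\begin{thm}\label{thm:arithmetic}
For every $r\geq0$,
\begin{align*}
A_\infty(p_0,\ldots,p_r)&=\sum_{0\leq j\leq k\leq l\leq r}\frac{(\pi\ii)^j}{j!}\,
\varphi(p_j,\ldots,p_k)\,E(p_k,\ldots,p_l)\,\varphi^*(p_l,\ldots,p_r),\\
B_\infty(p_0,\ldots,p_r)&=\sum_{j=0}^r\varphi(-p_0,\ldots,-p_j)\,e^{\alpha_j}\,\varphi^*(p_j,\ldots,p_r).
\end{align*}
The symbols of $\fA_\infty$ and $\fB_\infty$ are obtained by taking $F=A_\infty$ and $F=B_\infty$ in
\begin{multline}\label{eqn:log}
(\log F)(p_0,\ldots,p_r)=\sum_{0=j_0<\cdots<j_n=r}\log[F(p_{j_0}),\ldots,F(p_{j_n})]\\
\times\prod_{m=1}^nF(p_{j_{m-1}},p_{j_{m-1}+1},\ldots,p_{j_m}).
\end{multline}
\end{thm}

\begin{proof}
Expand a power $F^N$ in $\cM$, and group the terms according to the factors of positive index. The remaining $N-n$ factors give the sum of all monomials of degree $N-n$ in $F(p_{j_0}),\ldots,F(p_{j_n})$. This proves \eqref{eqn:log} with any polynomial in place of $\log$. By continuity it holds for any power series centred at the constant term of $F$.

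The non-zero components of $\sy$ are $\sy(p_0)=\beta_0$ and $\sy(p_0,p_1)=c_1$. The formula just proved gives
\[
h(\sy)(p_0,\ldots,p_r)=c_1\cdots c_r\,h[\beta_0,\ldots,\beta_r]
\]
for every power series $h$. In particular $e^{\tpi\sy}=E$. In a product $h_0(\sy)\st h_1(\sy)\cdots\st h_s(\sy)$, the letters $\st$ make the steps ending at some $p_{n_1},\ldots,p_{n_s}$, each with the factor $1$. By \eqref{eqn:Z}, it follows that $\Phi(\sy,\st)=\varphi$. Also, the $j$-th component of $e^{\pi\ii\st}$ is $(\pi\ii)^j/j!$.

The map $F\mapsto(-1)^rF(-p_r,\ldots,-p_0)$ is an anti-automorphism of $\cM$ that sends $\sa,\sfb$ to $-\sa,-\sfb$. It therefore restricts to the antipode of $\cA$, which inverts group-like series. Hence $\Phi(\sy,\st)^{-1}=\varphi^*$. The map $F\mapsto F(-p_0,\ldots,-p_r)$ is an automorphism that sends $\sa,\sfb$ to $-\sa,-\sfb$. It fixes $\st$ and sends $\sy$ to $-e^{\ad(\sa)}(\sy)=-\sy-\st$. So it sends $\varphi$ to $\Phi(-\sy-\st,\st)$. It remains to multiply out the expressions in Theorem \ref{thm:Enriquez}.
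\end{proof}

\subsection{The geometric piece: polygon integrals}\label{ssec:5.2}

Fix $\tau$ and $r$, and put
\[
p_i(z)=(\alpha_i+\tpi(\tau-z)\beta_i,\ \beta_i),
\]
so that $p_i(\tau)=p_i$ and $p_i(0)=p_i'$. These points are substituted into elements of $R_r$ by Taylor expansion in the $\beta_i$. We work in the ring that is defined like $R_r$, with $\cO$ in place of $\bC$. The forms \eqref{eqn:omega} have coefficients in this ring, so the polygon integrals \eqref{eqn:polygon} are well-defined elements of $R_r$.

\begin{thm}\label{thm:geometric}
For every $F\in\cA$,
\[
g(\tau)(F)(p_0,\ldots,p_r)=\sum_{s=0}^r\ \sum_{0\leq i_0<\cdots<i_s\leq r}
F(p'_{i_0},\ldots,p'_{i_s})\prod_{m=0}^{s+1}\cI(i_{m-1},i_m),
\]
where $i_{-1}=-1$ and $i_{s+1}=r+1$.
\end{thm}

\begin{proof}
For a non-empty subset $J=\{i_0<\cdots<i_s\}$ of $\{0,\ldots,r\}$, put
\[
Y_J(z)=F_z(p_{i_0}(z),\ldots,p_{i_s}(z)),\qquad F_J'=F(p'_{i_0},\ldots,p'_{i_s}).
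\]
Since $\CT$ is a ring homomorphism that kills $z$, we have $\CT Y_J=F'_J$. By the chain rule, $\dd Y_J/\dd z$ is the left hand side of the equation in Corollary \ref{cor:ode}, evaluated at the points $p_j(z)$, $j\in J$. Therefore $Y_J$ is constant if $|J|=1$, and otherwise
\[
\dd Y_J=-\sum_{k\in J}(\omega_{k,k^+}-\omega_{k^-,k})\,Y_{J\setminus\{k\}},
\]
where $k^\pm$ are the neighbours of $k$ in $J\cup\{-1,r+1\}$. The function $Y_J$ is determined by $\dd Y_J$ and $\CT Y_J$. Induction on $|J|$ now gives
\begin{equation}\label{eqn:unrolled}
Y_{\{0,\ldots,r\}}(\tau)=\sum_{J\neq\emptyset}F_J'\sum_{(k_1,\ldots,k_n)}\rint\eta_1\cdots\eta_n.
\end{equation}
Here $(k_1,\ldots,k_n)$ runs over the orderings of $\{0,\ldots,r\}\setminus J$, and $\eta_m=\omega_{k_m,k_m^+}-\omega_{k_m^-,k_m}$, with neighbours taken in $\{-1,\ldots,r+1\}\setminus\{k_1,\ldots,k_{m-1}\}$.

The complement of $J$ is the union of the gaps between consecutive elements of $J\cup\{-1,r+1\}$. The form $\eta_m$ depends only on $k_m$ and on the elements of the same gap that precede it in the ordering. An ordering of the complement is a shuffle of orderings of the gaps. By the shuffle product formula, the inner sum in \eqref{eqn:unrolled} is $\prod_m\cI(i_{m-1},i_m)$. Finally, the left hand side of \eqref{eqn:unrolled} is $g(\tau)(F)(p_0,\ldots,p_r)$.
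\end{proof}

\subsection{Combining the two pieces}\label{ssec:5.3}

\begin{thm}\label{thm:main}
Formula \eqref{eqn:main} holds for $F=A,B,\fA,\fB$ and all $r\geq0$, with $F_\infty$ given by Theorem \ref{thm:arithmetic}. Its pole-free part is the generating series of the coefficients of depth $r$ in $F(\tau)$. In particular, the formulas of index at most $r$ give $\fA(\tau)$ and $\fB(\tau)$ modulo $D^{r+1}\fp_\bC$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:geometric} to $F_\infty$, and use Theorem \ref{thm:Enriquez} and Proposition \ref{prop:coeff}.
\end{proof}

\begin{rmk}[Depth one]
Let $(U,V)=\xi_1$ and $U'=U+\tpi\tau V$. An element $\lambda\sa+\mu\sfb+f(\ad(\sa),\ad(\sfb))(\st)$ of the meta-abelian quotient has components $\lambda\alpha_0+\mu\beta_0$ and $\mu/U+f(U,V)$. Theorem \ref{thm:arithmetic} gives $\fA_\infty(p_0)=\tpi\beta_0$, $\fB_\infty(p_0)=\alpha_0$ and
\begin{align*}
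\fA_\infty(p_0,p_1)&=\tpi\Big(\frac12\coth\frac U2-\frac{\pi\ii}2V+\sum_{n\geq3\text{ odd}}\zeta(n)V^n\Big),\\
\fB_\infty(p_0,p_1)&=U\sum_{n\geq3\text{ odd}}\zeta(n)V^{n-1}+U\coth\frac U2\sum_{n\geq2\text{ even}}\zeta(n)V^{n-1}.
\end{align*}
Formula \eqref{eqn:main} reads
\[
F(\tau)(p_0,p_1)=F_\infty(p_0',p_1')-\big(F_\infty(p_0')-F_\infty(p_1')\big)\rint\omega_{0,1},
\]
where
\[
\rint\omega_{0,1}=-\frac{\tpi\tau}{UU'}+\sum_{k\geq1}\frac{4\pi\ii}{(2k-2)!}\rint G_{2k}(z)\big(U+\tpi(\tau-z)V\big)^{2k-2}\dd z.
\]
This is Theorem 5.6 of \cite{Ma1}. (In the arXiv version, the term $Uc(U)c(\tpi V)$ of $\fB_\infty^{(1)}$ has opposite signs in the statement and in the proof. Our formula agrees with the proof.)
\end{rmk}

\begin{rmk}[Depth two]
Write $F'_{02}=F_\infty(p_0',p_2')$ and so on, and let $\int$ stand for $\rint$. The first new case is
\begin{align*}
F(\tau)(p_0,p_1,p_2)={}&F'_{012}+(F'_{12}-F'_{02})\int\omega_{0,1}+(F'_{02}-F'_{01})\int\omega_{1,2}\\
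&+(F'_0-F'_1)\int\omega_{1,2}\,\omega_{0,1}+(F'_2-F'_1)\int\omega_{0,1}\,\omega_{1,2}\\
&+(F'_0-F'_2)\int(\omega_{0,1}-\omega_{1,2})\,\omega_{0,2}.
\end{align*}
The poles of the individual terms along $\alpha_0=\alpha_2$ cancel in the sum.
\end{rmk}

\section{Applications}\label{sec:6}

\subsection{Faithfulness for a single Eisenstein series}

Let $\delta\in\fu^+$ have $M_\delta(p_0,p_1)=f(\xi_1)$. By Proposition \ref{prop:der}, the first components of $\delta(\sa)$ and $\delta(\sfb)$ are $Uf$ and $Vf$. That of $[\varepsilon_0,\delta](\sa)$ is therefore $-\partial(Uf)+Vf=-UV\,\partial f/\partial U$. So $\ad(\varepsilon_0)$ acts on $f$ as $-V\partial/\partial U$.

For a monomial $f=U^iV^j$ of even degree, let $\delta_f$ be the multiple of $\ad^j(\varepsilon_0)(\varepsilon_{i+j+2})$ with $M_{\delta_f}(p_0,p_1)=f(\xi_1)$. It has degree $i+j+2$, and these derivations generate $\fu^+$. By Proposition \ref{prop:der}, $\delta_f$ maps $I^s$ to $I^{s+1}$ and acts on the lowest component as $\Delta_f$. Hence
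\[
(\delta_{f_1}\cdots\delta_{f_r}F)(p_0,\ldots,p_r)=\sum_{i=0}^rH_i(\xi_1,\ldots,\xi_r)\,F(p_i),
\]
with polynomials $H_i$ that do not depend on $F$. We identify $f_1\otimes\cdots\otimes f_r$ with $f_1(\xi_1)\cdots f_r(\xi_r)$, and define a linear map $H$ by $H(f_1\otimes\cdots\otimes f_r)=H_0$. As $F(p_0)$ can be any polynomial, we have the following criterion.
\begin{itemize}
\item[$(*)$] If a non-commutative polynomial in the $\delta_f$ has lowest part $\phi$ of length $r$, and maps $\cA$ into $I^{r+1}$, then $H(\phi)=0$.
\end{itemize}
With $H'=H(f_2\otimes\cdots\otimes f_r)$, formula \eqref{eqn:Deltaf} gives
\begin{multline}\label{eqn:H}
H(f_1\otimes\cdots\otimes f_r)=f_1(\xi_r)H'(\xi_1,\ldots,\xi_{r-1})\\
+\sum_{i=1}^{r-1}\big(f_1(\xi_i)-f_1(\xi_{i+1})\big)H'(\xi_1,\ldots,\xi_i+\xi_{i+1},\ldots,\xi_r).
\end{multline}
By induction, $H$ is an integral combination of substitutions of $(\xi_1,\ldots,\xi_r)$ by elements of $\GL_r(\bZ)$.

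For a prime $\ell$ and a monomial $m$, let $\nu(m)$ be the sum of the base $\ell$ digits of all exponents of $m$.

\begin{lem}\label{lem:digits}
Fix $\ell$ and $\nu_0\geq1$, and let $\cS$ be the set of monomials $f$ in $U,V$ of even degree with $\nu(f)=\nu_0$. For $f_i,m_i\in\cS$, the coefficient of $m_1\otimes\cdots\otimes m_r$ in $H(f_1\otimes\cdots\otimes f_r)$ is congruent modulo $\ell$ to $1$ if $m_i=f_i$ for all $i$, and to $0$ otherwise.
\end{lem}

\begin{proof}
Work modulo $\ell$. A monomial $m$ is a product of $\nu(m)$ additive polynomials $U_i^{\ell^j}$, $V_i^{\ell^j}$. A linear substitution therefore turns it into a combination of monomials with $\nu\leq\nu(m)$. So in \eqref{eqn:H}, every monomial $m$ of the cofactor of $f_1(\xi_i)$ has $\nu(m)\leq(r-1)\nu_0$.

Suppose that $f_1(\xi_i)\,m=m_1\otimes\cdots\otimes m_r$. Then $\nu(m)=\nu(m_i/f_1)+(r-1)\nu_0$. This forces $m_i=f_1$, so $m$ does not involve $\xi_i$. To find the required coefficient we may therefore put $\xi_i=0$ in the cofactor of $f_1(\xi_i)$. For $i\geq2$, the cofactor is a difference of two values of $H'$ that agree at $\xi_i=0$. For $i=1$, it becomes $H'(\xi_2,\ldots,\xi_r)$. The lemma follows by induction on $r$.
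\end{proof}

\begin{thm}\label{thm:free}
For $\cS$ as in Lemma \ref{lem:digits}, the $\delta_f$ with $f\in\cS$ are free generators of a Lie algebra. An element of it acts trivially on $\fp/D^{r+1}\fp$ if and only if it is a combination of brackets of length greater than $r$. In particular, for each $k\geq2$ this holds for the derivations $\ad^j(\varepsilon_0)(\varepsilon_{2k})$, $0\leq j\leq2k-2$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:digits}, $H$ is injective on the span of the tensors $f_1\otimes\cdots\otimes f_s$ with $f_i\in\cS$. Consider a non-zero Lie polynomial whose lowest part has length $s$. The corresponding derivation maps $\cA$ into $I^s$. By $(*)$, it does not map $\cA$ into $I^{s+1}$, so it does not send both $\sa$ and $\sfb$ into $D^{s+1}\fp$. This proves the first two assertions. For the last one, take $\nu_0=2k-2$ and $\ell>2k-2$. Then $\cS$ contains all monomials of degree $2k-2$.
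\end{proof}

\subsection{Counting independent coefficients}

\begin{thm}\label{thm:count}
For fixed $r\geq1$, we have $N(r,n)\asymp n^{2r}$, and some coefficient of depth $r$ of $A(\tau)$ or $B(\tau)$ is transcendental over $\cE_{r-1}$. Moreover, $N(\infty,n)\geq(3/2)^n$ for large $n$, and $N(\infty,n)=O\big((\frac{1+\sqrt5}2)^n\big)$.
\end{thm}

\begin{proof}
Let $Q$ be the quotient of $\cA$ by $I^{r+1}$ and by all terms of degree greater than $n+1$. The linear terms of $A_\infty$ and $B_\infty$ are $\tpi\sfb$ and $\sa$, so these two series generate the algebra $Q$. The coefficients counted by $N(r,n)$ therefore generate the same field over $\bC$ as the matrix entries of $g(\tau)$ on $Q$.

We now argue as in \cite{LMS}, \S 2. By linear independence, the functions $\cG$ span a copy of the shuffle algebra on letters $e_0,e_2,\ldots$. This is the coordinate ring of the free pro-unipotent group on these letters. The entries of $g(\tau)$ are the matrix coefficients of its representation $e_{2k}\mapsto-\tpi\varepsilon_{2k}$ on $Q$, so they generate the coordinate ring of the image. One of the entries is $\tpi\tau$, which accounts for $\varepsilon_0$. Thus
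\begin{equation}\label{eqn:N}
N(r,n)=\dim\big(\text{image of }\fu^+\text{ in }\End(Q)\big).
\end{equation}
There are $O(n^2)$ generators $\delta_f$ of degree at most $n$, and brackets of length greater than $r$ vanish on $Q$. Hence $N(r,n)=O(n^{2r})$.

For the lower bound, let $T$ be the composite of $f_1\otimes\cdots\otimes f_r\mapsto[f_1,[f_2,\ldots,f_r]]$ with $H$. It is again an integral combination of substitutions in $\GL_r(\bZ)$. By $(*)$ and \eqref{eqn:N}, $N(r,n)$ is at least the rank of $T$ on the polynomials of degree at most $n-2r$ that are even in each $\xi_i$. We bound this rank modulo $3$. Let $\phi=U^2\otimes\cdots\otimes U^2\otimes V^2$. Lemma \ref{lem:digits} with $\ell=3$ and $\nu_0=2$ shows that $T(\phi)\neq0$ in
\[
S=\bF_3[U_1,V_1,\ldots,U_r,V_r].
\]
Let $\Gamma=\GL_r(\bF_3)$. For $h\in S^\Gamma$, the product $h\phi$ is even in each $\xi_i$, and $T(h\phi)=h\,T(\phi)$. Hence $N(r,n)$ is at least the dimension of the part of $S^\Gamma$ of degree at most $n-4r$. Since $S$ is a finite $S^\Gamma$-module, this dimension has order $n^{2r}$.

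Next, the coefficients of depth less than $r$ lie in $\cE_{r-1}$, because $\varepsilon_0$ preserves each $I^s$ and the other $\varepsilon_{2k}$ map $I^s$ to $I^{s+1}$. By Theorem \ref{thm:free}, there is a Lie polynomial $x$ in $e_0,e_4$, homogeneous of degree $r$ in $e_4$, that acts non-trivially on $Q$ for large $n$. The invariant derivation of the shuffle algebra defined by $x$ kills all words with fewer than $r$ letters $e_4$. It therefore kills $\cE_{r-1}$ and every element algebraic over it. It does not kill all matrix coefficients of $Q$. This proves the transcendence assertion.

Finally, \eqref{eqn:N} shows that $N(\infty,n)$ is the dimension of the part of $\fu^+$ of degree at most $n$. Apply Theorem \ref{thm:free}, with $\ell=3$ and $\nu_0=2$, to the ten quadratic monomials in $U,V,U^3,V^3$. This gives a free Lie subalgebra with three, four and three generators in degrees $4$, $6$ and $8$. By Witt's formula, its dimension in even degree $n$ has order $\rho^{-n}/n$, where $\rho>0$ and $3\rho^4+4\rho^6+3\rho^8=1$. One checks that $\rho<2/3$. The upper bound holds because $\varepsilon_2$ is central and $\sum_{k\geq2}(2k-1)\rho^{2k}=1$ for $\rho=2/(1+\sqrt5)$.
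\end{proof}

\subsection{Zeta generators and periods of Eisenstein series}

In depth one, the arithmetic piece contains the period polynomials of Eisenstein series (\cite{Ma1}, Corollary 5.3). We show that they also govern the zeta generators in depth two.

We use the normalizations of \cite{DDD}. For even $k\geq0$, let $\epsilon_k$ be the multiple of $\varepsilon_k$ with $\epsilon_k(\sa)=\ad^k(\sa)(\sfb)$. Put $\epsilon_k^{(j)}=\ad^j(\epsilon_0)(\epsilon_k)$, read as zero for $j<0$. Put $b_n=B_n/n!$, $L^3=[\fu^+,[\fu^+,\fu^+]]$ and
\[
s^d(\epsilon_k,\epsilon_l)=\frac{(d-2)!}{(k-2)!\,(l-2)!}\sum_{i=0}^{d-2}(-1)^i\big[\epsilon_k^{(k-2-i)},\epsilon_l^{(l-d+i)}\big].
\]
For odd $w\geq3$, the zeta generator $\sigma_w$ is a derivation of $\fp$ whose homogeneous parts $\sigma_w^{[n]}$ have positive degree $n$. It satisfies
\begin{equation}\label{eqn:sigma}
\sigma_w(\st)=0,\qquad\sigma_w(\sy)=[\psi_w(\sy,\st),\sy],
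\end{equation}
where $\psi_w(\sx_0,\sx_1)$ is a homogeneous Lie polynomial of degree $w$ with depth one part $\ad^{w-1}(\sx_0)(\sx_1)$. The following statement is the conjectural part of the closed formula in \cite{DDD}, \S 1.3.

\begin{thm}\label{thm:zeta}
Let $d$ be odd with $3\leq d\leq w-2$, and let $m=w-d+2$. Modulo $L^3$,
\begin{equation}\label{eqn:conj}
\sigma_w^{[w+d]}\equiv-b_{d-1}\Big(s^d(\epsilon_{d-1},\epsilon_{w+1})
+\sum_{\substack{d<k<w\\k\text{ even}}}\frac{b_{k-d+1}b_{w-k+1}}{2b_m}\,s^d(\epsilon_k,\epsilon_{w+d-k})\Big).
\end{equation}
\end{thm}

To a symmetric polynomial $\lambda(X,Y)=\sum_k\lambda_kX^{k-d}Y^{w-k}$, with $k$ even and $d<k<w$, attach $s(\lambda)=\sum_k\lambda_ks^d(\epsilon_k,\epsilon_{w+d-k})$. Requiring symmetry loses nothing, since $s^d$ is symmetric for odd $d$. We use two known results.
\begin{enumerate}
\item[(a)] The difference of the two sides of \eqref{eqn:conj} is congruent modulo $L^3$ to some $s(\lambda)$. This is obtained in \cite{DDD} (see \S 1.3) from the fact that $\sigma_w$ commutes with the monodromy at the cusp.
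\item[(b)] The $\lambda$ with $s(\lambda)\in L^3$ form a space of dimension at least $\dim S_m$, where $S_m$ is the space of cusp forms of weight $m$ for $\SL_2(\bZ)$. This is the theorem of Hain and Matsumoto that Pollack's cuspidal relations \cite{Po} lift (\cite{HM}, \S\S 24--25).
\end{enumerate}

\begin{proof}
Put $\xi_0=(U_0,V_0)=-\xi_1-\xi_2$. Let $\Alt$ denote the signed sum over the six permutations of $\xi_0,\xi_1,\xi_2$. For a derivation $\delta$ as in Proposition \ref{prop:der}, write $\mu(\delta)=M_\delta(p_0,p_1,p_2)$. We first show that $\mu$ takes the same value on both sides of \eqref{eqn:conj}.

Let $M=M_{\sigma_w}$ and $\Psi=\psi_w(\sy,\st)$. By \eqref{eqn:sigma} and Proposition \ref{prop:der}, we have $\Delta_M\sy=[\Psi,\sy]$. The first component of this equation gives $M(p_0,p_1)=-\Psi(p_0,p_1)=-V_1^{w-1}$. The second then gives
\[
(V_1+V_2)\,(M+\Psi)(p_0,p_1,p_2)=\frac{V_1^{w-1}-V_2^{w-1}}{e^{U_1+U_2}-1}.
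\]
As in the proof of Theorem \ref{thm:arithmetic}, $\Psi(p_0,p_1,p_2)$ is the sum of a polynomial in $V_1,V_2$ of degree $w-2$ and of
\[
\frac{V_0^{w-1}-V_2^{w-1}}{V_1(e^{U_1}-1)}+\frac{V_1^{w-1}-V_0^{w-1}}{V_2(e^{U_2}-1)}.
\]
Now $\mu(\sigma_w^{[w+d]})$ is the part of $M(p_0,p_1,p_2)$ of total degree $w+d-4$, that is, of degree $d-2$ in the $U_i$. Since $d$ is odd, we obtain
\begin{equation}\label{eqn:musigma}
\mu(\sigma_w^{[w+d]})=b_{d-1}W,\qquad W=\Alt\big(U_1^{d-2}V_1^{-1}V_2^{w-1}\big).
\end{equation}

On the other hand, applying \eqref{eqn:Deltaf} twice to $\sa$ gives $\mu([\delta_f,\delta_h])=-\Alt(f(\xi_1)h(\xi_2))$. Moreover, $\epsilon_k^{(k-2-i)}=\frac{(k-2)!}{i!}\delta_{U^iV^{k-2-i}}$. The polynomial $\Theta=U_1V_2-U_2V_1$ is alternating in $\xi_0,\xi_1,\xi_2$. By the binomial theorem, for $k,l>d$,
\begin{equation}\label{eqn:mus}
\mu\big(s^d(\epsilon_k,\epsilon_l)\big)=\Alt\big(\Theta^{d-2}V_1^{k-d}V_2^{l-d}\big)=\Theta^{d-2}\sum_{i\neq j}V_i^{k-d}V_j^{l-d}.
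\end{equation}
For $(k,l)=(d-1,w+1)$, the last term of $s^d$ is absent, and $W$ must be subtracted from the right hand side. So the value of $\mu$ on the right hand side of \eqref{eqn:conj} is
\[
b_{d-1}W-\frac{b_{d-1}}{2b_m}\,\Theta^{d-2}\sum_{\substack{0\leq n\leq m\\n\text{ even}}}b_nb_{m-n}\sum_{i\neq j}V_i^{n-1}V_j^{m-n-1}.
\]
The double sum is the part of degree $m-2>0$ of $\frac14\sum_{i\neq j}\coth(V_i/2)\coth(V_j/2)$. This function is the constant $-\frac12$, because $V_0+V_1+V_2=0$. The value therefore agrees with \eqref{eqn:musigma}.

Since $\mu$ vanishes on $L^3$, the polynomial $\lambda$ in (a) satisfies $\mu(s(\lambda))=0$. By \eqref{eqn:mus}, this condition is equivalent to
\[
\lambda(V_0,V_1)+\lambda(V_1,V_2)+\lambda(V_2,V_0)=0.
\]
The symmetric solutions of degree $m-2$ that are odd in each variable are the odd period polynomials of weight $m$. By the Eichler--Shimura theorem, they form a space of dimension $\dim S_m$. This space contains the space in (b), so the two coincide. Hence $s(\lambda)\in L^3$.
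\end{proof}

\end{document}
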